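\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bA{\mathbb{A}}
\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bW{\mathbb{W}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[SPDEs with VMO coefficients by the energy method]
{On an energy method for divergence form SPDEs with VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem on the $W^{1}_{p}$-solvability
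of divergence form SPDEs with VMO coefficients. The gradient estimate comes
from the $L_{p}$ energy inequality for the mollified gradient, integrated
over the radius of mollification. No maximal regularity theorem,
deterministic or stochastic, is used. The proof also allows the leading
coefficients of the noise to be in VMO.
\end{abstract}

\maketitle

\section{Introduction}

The $L_{p}$-theory of second order SPDEs is usually built in stages. One
starts with the heat equation, passes to coefficients independent of $x$,
and then localizes. This is the scheme of Krylov \cite{Kr99} and, for
divergence form equations with continuous coefficients, of Kim \cite{Ki}.
In Theorem 2.2 of \cite{Kr09} Krylov proved solvability in $W^{1}_{p}$,
$p\geq2$, when the leading coefficients $a$ of the deterministic part are
only in VMO in $x$ and the leading coefficients $\sigma$ of the stochastic
part are continuous in $x$. Our purpose is to give a simpler proof of that
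theorem.

The proof in \cite{Kr09} rests on two substantial theorems: the parabolic
Littlewood--Paley inequality \cite{Kr94}, and the solvability of
deterministic equations with VMO coefficients \cite{Kr07a,Kr07b}. They are
combined by means of the It\^o--Wentzell formula, an estimate of the
oscillation of $a$ along the resulting random shifts, and a partition of
unity in space and time. The later results closest to it also start from
maximal regularity for model problems. Portal and Veraar \cite{PV} treat
nondivergence systems, with VMO coefficients when there is no gradient noise
and with continuous coefficients when there is. Agresti and Veraar \cite{AV}
obtain mixed norm estimates for H\"older coefficients. Agresti
\cite[Appendix A]{Ag} allows measurable coefficients for exponents close
to~$2$.

We use none of these tools. Let $z$ be a first order derivative of the
solution $u$, mollified in $x$ at scale $r$. It\^o's formula for
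$\|z\|_{L_{p}}^{p}$ bounds the integral of $|z|^{p-2}|Dz|^{2}$. After one
more integration, against $r\,dr$, this quantity controls the $p$th power of
the $L_{p}$-norm of the derivative itself. If $a$ and $\sigma$ do not depend
on $x$, this is the whole proof of the gradient estimate. In general there is
one error term, which comes from freezing $(a,\sigma)$. Since it appears
{\em after\/} It\^o's formula has been applied, the frozen values can be
chosen separately for each $(\omega,t,x,r)$, and no equation with frozen
coefficients has to be solved.

The argument makes no distinction between $a$ and $\sigma$. So it also
removes from the theorem of \cite{Kr09} the continuity of $\sigma$ and the
condition on the oscillation of $a$ along paths. We are not aware of an
earlier proof of this extension.

Apart from textbook facts (Plancherel's theorem, the Hardy--Littlewood
maximal theorem, and the Burkholder--Davis--Gundy inequality), we quote only
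It\^o's formula for the $L_{p}$-norm \cite{Kr10}. That formula involves no
differential operator with coefficients, and it is quoted in \cite{Kr09} as
well.

Several ideas below are borrowed. Recovering an $L_{p}$-norm from
$|z|^{p-2}|Dz|^{2}$ is modeled on Stein's treatment of the $g$-function
\cite[Chapter IV]{St70}. Energy estimates in $L_{p}$ at one scale at a time
are familiar from parabolic theory in Besov spaces; see \cite{Da}. Lemma
\ref{lem square} is a form of a known weighted square function estimate; cf.\
\cite{CWW}. Lemma \ref{lem carleson} combines the usual proof of Carleson's
embedding theorem \cite[Chapter II]{St93} with the use of H\"older's
inequality that is standard for VMO coefficients \cite{Kr07a}. The estimate
of $u$ itself in Lemma \ref{lem apriori} and the routine steps in Section
\ref{sec proof} follow \cite{Kr09}.

We work on a complete probability space $(\Omega,\cF,P)$ carrying a
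filtration $\{\cF_{t}\}$ of complete $\sigma$-fields and independent
$\{\cF_{t}\}$-Wiener processes $w^{1},w^{2},\dots$. The predictable
$\sigma$-field is $\cP$, and $\tau$ is a stopping time, possibly infinite.
The equation, posed for $t\leq\tau$ and $x\in\bR^{d}$, is
\begin{equation}\label{eq}
du_{t}=(L_{t}u_{t}-\lambda u_{t}+D_{i}f^{i}_{t}+f^{0}_{t})\,dt
+(\Lambda^{k}_{t}u_{t}+g^{k}_{t})\,dw^{k}_{t},
\end{equation}
where $\lambda\geq0$ is a constant, $D_{i}=\partial/\partial x^{i}$, and
$$
L_{t}u=D_{j}(a^{ij}_{t}D_{i}u+a^{j}_{t}u)+b^{i}_{t}D_{i}u+c_{t}u,\qquad
\Lambda^{k}_{t}u=\sigma^{ik}_{t}D_{i}u+\nu^{k}_{t}u.
$$
Repeated indices are summed over $1\leq i,j\leq d$ and $k\geq1$.

\section{Main results}

Let $p\in[2,\infty)$. We use the spaces of \cite{Kr09}. Functions in
$L_{p}=L_{p}(\bR^{d})$ may take values in a separable Hilbert space, whose
norm is written $|\cdot|$. By $\bL_{p}(\tau)$ and $\bW^{1}_{p}(\tau)$ we mean
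the spaces of predictable functions on $\{(\omega,t):0<t\leq\tau\}$, with
values in $L_{p}$ and in $W^{1}_{p}=W^{1}_{p}(\bR^{d})$ respectively, whose
norm is integrable to the power $p$ against $P(d\omega)\,dt$.

A distribution-valued function $u_{t}$, given for finite $t\in[0,\tau]$,
belongs to $\cW^{1}_{p}(\tau)$ if $u_{0}\in L_{p}(\Omega,\cF_{0},L_{p})$,
$u\in\bW^{1}_{p}(\tau)$, and
\begin{equation}\label{diff}
du_{t}=(D_{j}F^{j}_{t}+F^{0}_{t})\,dt+G^{k}_{t}\,dw^{k}_{t}
\end{equation}
for some real-valued $F^{0},\dots,F^{d}\in\bL_{p}(\tau)$ and some
$\ell_{2}$-valued $G\in\bL_{p}(\tau)$. This means that for every
$\varphi\in C^{\infty}_{0}(\bR^{d})$, almost surely for all $t$,
$$
(u_{t\wedge\tau}-u_{0},\varphi)=\int_{0}^{t\wedge\tau}
\big[(F^{0}_{s},\varphi)-(F^{j}_{s},D_{j}\varphi)\big]\,ds
+\int_{0}^{t\wedge\tau}(G^{k}_{s},\varphi)\,dw^{k}_{s}.
$$
Equation \eqref{eq} is read in the same way. The functions with $u_{0}=0$
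form the subspace $\cW^{1}_{p,0}(\tau)$.

We regard a pair $A=(a,\sigma)$ as the linear map
$$
A\xi=\big((a^{ij}\xi^{i})_{j},(\sigma^{ik}\xi^{i})_{k}\big)
$$
from $\bR^{d}$ to $\bR^{d}\times\ell_{2}$, with Hilbert--Schmidt norm $|A|$.
Fix $\delta\in(0,1]$ and let $\bA$ be the set of all pairs such that
\begin{equation}\label{parabolic}
|a^{ij}|\leq\delta^{-1},\qquad
a^{ij}\xi^{i}\xi^{j}-\tfrac12|\sigma^{i\cdot}\xi^{i}|^{2}\geq\delta|\xi|^{2}
\quad\text{for all }\xi\in\bR^{d}.
\end{equation}
This set is closed and bounded, and it contains $(\mathrm{Id},0)$. It is also
convex, because the left side of the second inequality is concave in
$(a,\sigma)$.

\begin{assumption}\label{ass basic}
All coefficients are $\cP\otimes\cB(\bR^{d})$-measurable. For all indices
and arguments, $A_{t}(x):=(a_{t}(x),\sigma_{t}(x))\in\bA$ and
$|a^{i}_{t}|+|b^{i}_{t}|+|c_{t}|+|\nu_{t}|\leq K$, where $K$ is a constant.
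\end{assumption}

Let $B_{\rho}(x)$ be the open ball with center $x$ and radius $\rho$. A
{\em cylinder\/} of radius $\rho$ is a set $Q=(s,s+\rho^{2})\times B$ with
$B=B_{\rho}(x)$. We write $A_{t(B)}$ for the average of $A_{t}$ over $B$ and
put
$$
\osc(A,Q)=\frac{1}{|Q|}\int_{Q}|A_{t}(x)-A_{t(B)}|\,dx\,dt.
$$
The next assumption contains a parameter $\gamma>0$.

\begin{assumption}\label{ass osc}
There is a constant $\rho_{0}>0$ such that $\osc(A,Q)\leq\gamma$ for all
$\omega$ and all cylinders $Q\subset(0,\infty)\times\bR^{d}$ of radius at
most $\rho_{0}$.
\end{assumption}

Initial data are taken from $L_{p}(\Omega,\cF_{0},W^{1-2/p}_{p})$. Let
$T_{t}$ be the heat semigroup. The Slobodetskii space $W^{1-2/p}_{p}$ is
embedded in $L_{p}$, and one of its standard norms is
$\|T_{\cdot}u_{0}\|_{L_{p}((0,1),W^{1}_{p})}$. Since $T_{t}$ is a contraction
in $W^{1}_{p}$, for such data the solution
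\begin{equation}\label{v}
v_{t}=e^{-t}T_{t}u_{0}
\end{equation}
of $\partial v/\partial t=\Delta v-v$, $v_{0}=u_{0}$, belongs to
$\cW^{1}_{p}(\infty)$.

\begin{theorem}\label{main}
There is $\gamma=\gamma(d,p,\delta)>0$ with the following property. Suppose
that Assumptions \ref{ass basic} and \ref{ass osc} hold,
$f^{0},\dots,f^{d},g\in\bL_{p}(\tau)$, and
$u_{0}\in L_{p}(\Omega,\cF_{0},W^{1-2/p}_{p})$.

\textup{(i)} For every $\lambda\geq0$ and $T\in(0,\infty)$, equation
\eqref{eq} has exactly one solution in $\cW^{1}_{p}(\tau\wedge T)$ with
initial value $u_{0}$. There is
$\lambda_{0}=\lambda_{0}(d,p,\delta,K,\rho_{0})\geq1$ such that for
$\lambda\geq\lambda_{0}$ the same is true in $\cW^{1}_{p}(\tau)$.

\textup{(ii)} If $\lambda\geq\lambda_{0}$, then, with $v$ from \eqref{v} and
$N=N(d,p,\delta)$,
\begin{multline}\label{main est}
\lambda^{1/2}\|u\|_{\bL_{p}(\tau)}+\|Du\|_{\bL_{p}(\tau)}
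\leq N\Big(\sum_{i=1}^{d}\|f^{i}\|_{\bL_{p}(\tau)}+\|g\|_{\bL_{p}(\tau)}\\
+\lambda^{-1/2}\|f^{0}\|_{\bL_{p}(\tau)}
+\|Dv\|_{\bL_{p}(\tau)}+\lambda^{1/2}\|v\|_{\bL_{p}(\tau)}\Big).
\end{multline}

\textup{(iii)} For some event $\Omega'$ of probability one, the process
$u_{t\wedge\tau}I_{\Omega'}$, $t\in[0,\infty)$, is $L_{p}$-valued,
$\cF_{t}$-adapted, and continuous.

If $p=2$, Assumption \ref{ass osc} can be omitted.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorem 2.2 of \cite{Kr09}, which asserts
(i)--(iii) when two constants $\beta,\beta_{1}$ are sufficiently small.
Indeed, Assumption 2.2 of \cite{Kr09} imposes one of two alternatives at each
point $(t_{0},x_{0})$. The first includes the bound
$\osc(a^{ij},Q)\leq\beta$ for all cylinders
$Q\subset(t_{0},t_{0}+\varepsilon^{2})\times B_{\varepsilon}(x_{0})$. The
second requires this bound with the balls moved along any continuous path of
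sup norm at most $\varepsilon$, the zero path among them. Assumption 2.3 of
\cite{Kr09} says that
$|\sigma^{i\cdot}_{t}(x)-\sigma^{i\cdot}_{t}(y)|\leq\beta_{1}$ for
$|x-y|\leq\varepsilon_{2}$. Hence our Assumption \ref{ass osc} holds with
$\rho_{0}=\varepsilon\wedge(\varepsilon_{2}/2)$ as soon as
$d^{2}\beta+d\beta_{1}\leq\gamma$. We do not need the rest of these two
assumptions, nor the condition $c\leq0$.

As in \cite{Kr09}, the matrix $a$ need not be symmetric. The upper bound is
written there as $a^{ij}\xi^{i}\xi^{j}\leq\delta^{-1}|\xi|^{2}$, which for
symmetric $a$ gives $|a^{ij}|\leq\delta^{-1}$. For nonsymmetric $a$, a bound
on all entries is used tacitly in \cite{Kr09}; it is needed already to have
$a^{ij}D_{i}u\in L_{p}$. In \eqref{parabolic} we have made it explicit.
\end{remark}

Section \ref{sec ito} contains the energy inequality and a square function
estimate. In Section \ref{sec freeze} we bound the error caused by freezing
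the coefficients. The a priori estimates are derived in Section
\ref{sec apriori}, and Theorem \ref{main} is proved in Section
\ref{sec proof}.

From now on $\|\cdot\|$ is the norm of $\bL_{p}(\tau)$, and elements of this
space are extended by zero for $t\notin(0,\tau]$. Unless stated otherwise,
constants $N$ depend only on $d,p,\delta$. In Sections
\ref{sec ito}--\ref{sec apriori} the stopping time $\tau$ is bounded. Given
\eqref{diff}, we write
$$
\Phi=(F^{1},\dots,F^{d},G),
$$
which is a function with values in $\bR^{d}\times\ell_{2}$.

\section{It\^o's formula and a square function estimate}\label{sec ito}

We need the following part of Theorem 2.1 and Corollary 2.2 of \cite{Kr10}.

\begin{theorem}\label{thm ito}
Let $\tau\leq T<\infty$ and let $u\in\cW^{1}_{p}(\tau)$ satisfy \eqref{diff}.
Then, off a null set, $u_{t\wedge\tau}$ is a continuous adapted
$L_{p}$-valued process. If $u_{0}=0$, then
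\begin{equation}\label{sup}
E\sup_{t\leq\tau}\|u_{t}\|_{L_{p}}^{p}
\leq N(d,p,T)\big(\|F^{0}\|+\|\Phi\|+\|Du\|\big)^{p},
\end{equation}
\begin{equation}\label{ito}
E\int_{0}^{\tau}\!\!\int_{\bR^{d}}|u|^{p-2}
\Big(F^{j}D_{j}u-\frac12|G|^{2}-\frac{uF^{0}}{p-1}\Big)\,dx\,dt\leq0.
\end{equation}
\end{theorem}

The parabolicity condition turns \eqref{ito} into an energy inequality. The
infimum in it is taken separately at each $(\omega,t,x)$. It is measurable
because $\bA$ is separable.

\begin{lemma}\label{lem energy}
If $u\in\cW^{1}_{p,0}(\tau)$ satisfies \eqref{diff}, then
\begin{multline*}
E\int_{0}^{\tau}\!\!\int_{\bR^{d}}|u|^{p-2}
\Big(\frac{\delta}{2}|Du|^{2}-\frac{uF^{0}}{p-1}\Big)\,dx\,dt\\
\leq NE\int_{0}^{\tau}\!\!\int_{\bR^{d}}|u|^{p-2}
\inf_{\bar A\in\bA}|\Phi-\bar ADu|^{2}\,dx\,dt.
\end{multline*}
\end{lemma}

\begin{proof}
Take $\bar A\in\bA$ and put $y=|\Phi-\bar ADu|$. By \eqref{parabolic} and the
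boundedness of $\bA$,
$$
F^{j}D_{j}u-\tfrac12|G|^{2}\geq\delta|Du|^{2}-Ny|Du|-\tfrac12y^{2}
\geq\tfrac{\delta}{2}|Du|^{2}-Ny^{2}.
$$
Optimize over $\bar A$ and substitute into \eqref{ito}.
\end{proof}

By a {\em kernel\/} we mean a real function
$\psi\in C^{\infty}_{0}(B_{1}(0))$, and we set
$\psi_{r}(x)=r^{-d}\psi(x/r)$. Constants may depend on the kernels involved,
which will be chosen depending only on $d$. If $\int\psi\,dx=0$, then
$|\hat\psi(\xi)|\leq N\min(|\xi|,|\xi|^{-1})$, and Plancherel's theorem gives
\begin{equation}\label{plancherel}
\int_{0}^{\infty}\!\!\int_{\bR^{d}}|\psi_{r}*f|^{2}\,dx\,\frac{dr}{r}
\leq N\int_{\bR^{d}}|f|^{2}\,dx.
\end{equation}

\begin{lemma}\label{lem square}
Let $p>2$, let $\chi,\psi$ be kernels with $\int\psi\,dx=0$, and let
$h,f\in L_{p}$. Then
$$
\int_{0}^{\infty}\!\!\int_{\bR^{d}}
|\chi_{r}*h|^{p-2}|\psi_{r}*f|^{2}\,dx\,\frac{dr}{r}
\leq N\|h\|_{L_{p}}^{p-2}\|f\|_{L_{p}}^{2}.
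$$
\end{lemma}

\begin{proof}
Let $Mh(y)$ be the supremum of the averages of $|h|$ over the balls
containing $y$. Then $|\chi_{r}*h(x)|\leq N_{0}Mh(y)$ for all
$y\in B_{r}(x)$. Put $m=(N_{0}Mh)^{p-2}$. If $|\chi_{r}*h(x)|^{p-2}>s$, then
$m>s$ on $B_{r}(x)$, and therefore
$\psi_{r}*f(x)=\psi_{r}*(fI_{m>s})(x)$. Integrating over the levels $s$ and
using \eqref{plancherel}, we bound the integral in question by
$$
\int_{0}^{\infty}\!\!\int_{0}^{\infty}\!\!\int_{\bR^{d}}
|\psi_{r}*(fI_{m>s})|^{2}\,dx\,\frac{dr}{r}\,ds
\leq N\int_{\bR^{d}}m|f|^{2}\,dx.
$$
H\"older's inequality and the maximal theorem finish the proof.
\end{proof}

\section{Freezing the coefficients}\label{sec freeze}

In this section $p>2$, Assumptions \ref{ass basic} and \ref{ass osc} hold
with some $\gamma>0$, and $0<R\leq\rho_{0}/(2d)$. For functions $U$ of
$(\omega,t,r,x)$ we write
$$
\int U\,d\mu=E\int_{0}^{\tau}\!\!\int_{0}^{R}\!\!\int_{\bR^{d}}
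U\,dx\,\frac{dr}{r}\,dt.
$$
Convolutions always act in $x$. For $h,f\in\bL_{p}(\tau)$ and any kernels
$\chi,\psi$ with $\int\psi\,dx=0$, Lemma \ref{lem square} and H\"older's
inequality give
\begin{equation}\label{square}
\int|\chi_{r}*h|^{p-2}|\psi_{r}*f|^{2}\,d\mu\leq N\|h\|^{p-2}\|f\|^{2}.
\end{equation}
In particular, taking $\chi=\psi$ and $h=f$,
\begin{equation}\label{besov}
\int|\psi_{r}*f|^{p}\,d\mu\leq N\|f\|^{p}.
\end{equation}

Now fix an even kernel $\zeta$ with unit integral and an index
$l\in\{1,\dots,d\}$, and let $\psi=D_{l}\zeta$. Take any
$u\in\cW^{1}_{p,0}(\tau)$ satisfying \eqref{diff} and define
$$
z=z^{r}_{t}=r^{-1}\psi_{r}*u_{t}=\zeta_{r}*D_{l}u_{t},
\qquad\text{so that}\quad rDz=\psi_{r}*Du.
$$
Convolving \eqref{diff} with $r^{-1}\psi_{r}$ shows that
$z^{r}\in\cW^{1}_{p,0}(\tau)$ and
\begin{equation}\label{dz}
r\,dz^{r}_{t}=\big(D_{j}(\psi_{r}*F^{j}_{t})+\psi_{r}*F^{0}_{t}\big)\,dt
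+\psi_{r}*G^{k}_{t}\,dw^{k}_{t}.
\end{equation}
The error of the best freezing at the point $(\omega,t,r,x)$ is
$$
\Theta=\inf_{\bar A\in\bA}\big|\psi_{r}*(ADu)-\bar A(\psi_{r}*Du)\big|.
$$

We want to show that $\int|z|^{p-2}\Theta^{2}\,d\mu$ is small. Assumption
\ref{ass osc} controls $A$ only on average in time, so we first average $z$
in time. For $\eta\in(0,1]$ put
$$
\bar z=\bar z^{r}_{t}=\frac{1}{\eta r^{2}}\int_{0}^{\eta r^{2}}z^{r}_{t-s}\,ds,
$$
where $z^{r}_{t}=0$ for $t\leq0$.

\begin{lemma}\label{lem time}
We have
$\int|z-\bar z|^{p}\,d\mu\leq N\eta^{p/2}\big(\|\Phi\|+R\|F^{0}\|\big)^{p}$.
\end{lemma}

\begin{proof}
Equation \eqref{dz} holds at each fixed $x$, as one sees by testing
\eqref{diff} with $\psi_{r}(x-\cdot)$. It reads
$dz=r^{-2}U\,dt+r^{-1}V^{k}\,dw^{k}_{t}$, where
$$
U=(D_{j}\psi)_{r}*F^{j}+r\psi_{r}*F^{0},\qquad V=\psi_{r}*G.
$$
By the Burkholder--Davis--Gundy and H\"older inequalities,
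$$
EI_{t\leq\tau}|z_{t}-z_{t-s}|^{p}\leq NE\int_{t-s}^{t}
\big(s^{p-1}r^{-2p}|U_{t'}|^{p}+s^{p/2-1}r^{-p}|V_{t'}|^{p}\big)\,dt'.
$$
For $0<s\leq\eta r^{2}$, integration in $(t,x)$ yields
$$
\|z^{r}-z^{r}_{\cdot-s}\|^{p}\leq N\eta^{p/2}\big(\|U\|^{p}+\|V\|^{p}\big).
$$
Averaging in $s$ gives the same bound for $\|z^{r}-\bar z^{r}\|^{p}$. Now
integrate over $(0,R)$ against $dr/r$. For the terms containing
$F^{1},\dots,F^{d},G$ use \eqref{besov}, and for the remaining term use
$\|r\psi_{r}*F^{0}\|\leq Nr\|F^{0}\|$.
\end{proof}

The next lemma is the only place where Assumption \ref{ass osc} is used. Its
proof is deterministic. Set $q=(p+2)/2\in(2,p)$ and $\kappa=1-2/q>0$.

\begin{lemma}\label{lem carleson}
We have
$\int|\bar z|^{p-2}\Theta^{2}\,d\mu\leq N\eta^{2-p}\gamma^{\kappa}\|Du\|^{p}$.
\end{lemma}

\begin{proof}
Put $A_{t}=(\mathrm{Id},0)$ for $t\leq0$. Then $\osc(A,Q)\leq\gamma$ for all
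cylinders $Q\subset\bR^{d+1}$ of radius at most $\rho_{0}$. Fix an $\omega$
for which $Du\in L_{p}(\bR^{d+1})$, and let
$$
H(t,x)=\sup_{Q\ni(t,x)}\Big(\frac{1}{|Q|}\int_{Q}|Du|^{q}\Big)^{1/q},
$$
the supremum being over cylinders. Since $p/q>1$, the maximal theorem for
cylinders gives $\|H\|_{L_{p}(\bR^{d+1})}\leq N\|Du\|_{L_{p}(\bR^{d+1})}$.

By a {\em box\/} of size $\rho\in\{R,R/2,R/4,\dots\}$ we mean a set
$$
C=(t_{0},t_{0}+\rho^{2}]\times\big(x_{0}+(0,\rho]^{d}\big),\qquad
t_{0}\in\rho^{2}\bZ,\quad x_{0}\in\rho\bZ^{d}.
$$
Any two boxes are nested or disjoint. To $C$ we attach the cylinder $Q$ with
base $B=B_{2d\rho}(x_{0})$ that starts at time $t_{0}-\rho^{2}$. Its radius
is at most $\rho_{0}$, its volume is $N|C|$, and
\begin{equation}\label{inside}
[t-r^{2},t]\times B_{r}(x)\subset Q\qquad
\text{if }(t,x)\in C,\ r\leq\rho.
\end{equation}

We make two estimates on $C$. First, $|\bar z^{r}_{t}(x)|$ is at most
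$N\eta^{-1}r^{-d-2}$ times the integral of $|Du|$ over the set on the left of
\eqref{inside}. Hence
\begin{equation}\label{weight}
|\bar z^{r}_{t}(x)|\leq N_{0}\eta^{-1}\inf_{C}H\qquad
\text{if }(t,x)\in C,\ \rho/2<r\leq\rho.
\end{equation}
Second, $A_{t(B)}\in\bA$, because $\bA$ is closed and convex. So for
$(t,x)\in C$ and $r\leq\rho$ we have, by \eqref{inside},
$$
\Theta\leq\big|\psi_{r}*\big(I_{B}(A_{t}-A_{t(B)})Du_{t}\big)(x)\big|.
$$
Apply \eqref{plancherel} for each $t$, and then H\"older's inequality with
exponents $1/\kappa$ and $q/2$. As
$|A_{t}-A_{t(B)}|^{2/\kappa}\leq N|A_{t}-A_{t(B)}|$, we get
\begin{equation}\label{box}
\begin{split}
\int_{C}\int_{0}^{\rho}\Theta^{2}\,\frac{dr}{r}\,dx\,dt
&\leq N\int_{Q}|A_{t}-A_{t(B)}|^{2}|Du|^{2}\,dx\,dt\\
&\leq N\gamma^{\kappa}|Q|\inf_{C}H^{2}
\leq N\gamma^{\kappa}\int_{C}H^{2}\,dx\,dt.
\end{split}
\end{equation}

Let $W=(\eta|\bar z|/N_{0})^{p-2}$ and $s>0$. The maximal boxes contained in
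$\{H^{p-2}>s\}$ are disjoint. Call them $C_{n}$ and their sizes $\rho_{n}$.
Suppose that $W>s$ at a point $(t,r,x)$ with $r\leq R$. By \eqref{weight},
the box that contains $(t,x)$ and has size in $[r,2r)$ lies in
$\{H^{p-2}>s\}$. Thus $(t,x)\in C_{n}$ and $r\leq\rho_{n}$ for some $n$.
Summing \eqref{box} over the $C_{n}$, we find
$$
\int_{\bR^{d+1}}\int_{0}^{R}I_{W>s}\,\Theta^{2}\,\frac{dr}{r}\,dx\,dt
\leq N\gamma^{\kappa}\int_{\{H^{p-2}>s\}}H^{2}\,dx\,dt.
$$
Integration over $s\in(0,\infty)$ gives
$$
\int_{\bR^{d+1}}\int_{0}^{R}W\Theta^{2}\,\frac{dr}{r}\,dx\,dt
\leq N\gamma^{\kappa}\int_{\bR^{d+1}}H^{p}\,dx\,dt
\leq N\gamma^{\kappa}\int_{\bR^{d+1}}|Du|^{p}\,dx\,dt.
$$
It remains to take expectations of the two outer terms.
\end{proof}

\begin{corollary}\label{cor freeze}
For every $\eta\in(0,1]$,
$$
\int|z|^{p-2}\Theta^{2}\,d\mu\leq
N\big(\eta^{(p-2)/2}+\eta^{2-p}\gamma^{\kappa}\big)
\big(\|Du\|+\|\Phi\|+R\|F^{0}\|\big)^{p}.
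$$
\end{corollary}

\begin{proof}
We have $|z|^{p-2}\leq N|\bar z|^{p-2}+N|z-\bar z|^{p-2}$. Lemma
\ref{lem carleson} handles the first term. For the second, note that
$\Theta\leq|\psi_{r}*(ADu)|+N|\psi_{r}*Du|$, so that
$\int\Theta^{p}\,d\mu\leq N\|Du\|^{p}$ by \eqref{besov}. Then use H\"older's
inequality and Lemma \ref{lem time}.
\end{proof}

\section{A priori estimates}\label{sec apriori}

The following lemma determines the constant $\gamma$ of Theorem \ref{main}.

\begin{lemma}\label{lem gradient}
Let $p>2$. There is $\gamma=\gamma(d,p,\delta)>0$ such that, under
Assumptions \ref{ass basic} and \ref{ass osc}, for every
$u\in\cW^{1}_{p,0}(\tau)$ satisfying \eqref{diff} and every
$R\in(0,\rho_{0}/(2d)]$,
\begin{equation}\label{gradient}
\|Du\|\leq N\big(\|\Phi-ADu\|+R\|F^{0}\|+R^{-1}\|u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the sum in parentheses in \eqref{gradient} and let $Z=\|Du\|+Y$.
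Then $Z<\infty$ and $\|\Phi\|\leq NZ$. In the notation of Section
\ref{sec freeze}, put
$$
J=\int|z|^{p-2}|rDz|^{2}\,d\mu,
$$
which is finite by \eqref{square}.

{\em Step 1: $J$ controls $D_{l}u$.} The kernels
$\chi^{j}(x)=x^{j}\zeta(x)$ have zero integral, since $\zeta$ is even. Direct
differentiation gives $\partial\zeta_{r}/\partial r=-D_{j}(\chi^{j}_{r})$.
Hence $\partial z/\partial r=-D_{j}(\chi^{j}_{r}*D_{l}u)$ and, integrating by
parts,
$$
r\frac{\partial}{\partial r}\int_{\bR^{d}}|z|^{p}\,dx
=p(p-1)\int_{\bR^{d}}|z|^{p-2}(rD_{j}z)(\chi^{j}_{r}*D_{l}u)\,dx.
$$
Also $z^{r}\to D_{l}u$ in $\bL_{p}(\tau)$ as $r\downarrow0$. Integrate the
identity over $(0,R)$ against $dr/r$ and over $(\omega,t)$. The
Cauchy--Schwarz inequality and \eqref{square} give
$$
\|D_{l}u\|^{p}\leq\|z^{R}\|^{p}+NJ^{1/2}\|D_{l}u\|^{p/2}.
$$
Since $\|z^{R}\|\leq NR^{-1}\|u\|\leq NY$, it follows that
\begin{equation}\label{lower}
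\|D_{l}u\|^{p}\leq NY^{p}+NJ.
\end{equation}

{\em Step 2: the energy inequality controls $J$.} Apply Lemma
\ref{lem energy} to $z^{r}$, whose differential is given by \eqref{dz}.
Multiply the result by $r^{2}$ and integrate over $(0,R)$ against $dr/r$.
Because
$$
\inf_{\bar A\in\bA}|\psi_{r}*\Phi-\bar A(rDz)|
\leq\Theta+|\psi_{r}*(\Phi-ADu)|,
$$
we obtain
\begin{multline*}
J\leq N\int|z|^{p-2}\Theta^{2}\,d\mu
+N\int|z|^{p-2}|\psi_{r}*(\Phi-ADu)|^{2}\,d\mu\\
+N\int r|z|^{p-1}|\psi_{r}*F^{0}|\,d\mu.
\end{multline*}
The first integral is estimated in Corollary \ref{cor freeze}. The second is
at most $NZ^{p-2}Y^{2}$ by \eqref{square}. The third is at most
$$
\int_{0}^{R}\|z^{r}\|^{p-1}\|\psi_{r}*F^{0}\|\,dr
\leq NR\|Du\|^{p-1}\|F^{0}\|\leq NZ^{p-1}Y.
$$

Insert these bounds into \eqref{lower} and sum over $l$. As $Y\leq Z$, we get
$$
Z^{p}\leq N_{1}Z^{p-1}Y
+N_{1}\big(\eta^{(p-2)/2}+\eta^{2-p}\gamma^{\kappa}\big)Z^{p}
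$$
with $N_{1}=N_{1}(d,p,\delta)$. Choose first $\eta$ so that
$N_{1}\eta^{(p-2)/2}\leq1/4$, and then $\gamma$ so that
$N_{1}\eta^{2-p}\gamma^{\kappa}\leq1/4$. Then $Z\leq2N_{1}Y$.
\end{proof}

\begin{lemma}\label{lem apriori}
Let Assumption \ref{ass basic} hold and, if $p>2$, let Assumption
\ref{ass osc} hold with $\gamma$ from Lemma \ref{lem gradient}. There is
$\lambda_{0}=\lambda_{0}(d,p,\delta,K,\rho_{0})\geq1+K^{2}$ such that, for
$\lambda\geq\lambda_{0}$ and $f^{j},g\in\bL_{p}(\tau)$, every solution
$u\in\cW^{1}_{p,0}(\tau)$ of \eqref{eq} satisfies
\begin{equation}\label{apriori}
\lambda^{1/2}\|u\|+\|Du\|\leq
N\Big(\sum_{i=1}^{d}\|f^{i}\|+\|g\|+\lambda^{-1/2}\|f^{0}\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq} is \eqref{diff} with
$$
\Phi-ADu=\big((a^{j}u+f^{j})_{j=1}^{d},\,\nu u+g\big),\qquad
F^{0}+\lambda u=b^{i}D_{i}u+cu+f^{0}.
$$
Let $\lambda\geq1$ and $S=\|\Phi-ADu\|+\lambda^{-1/2}\|F^{0}+\lambda u\|$.
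Apply Lemma \ref{lem energy} to $u$ itself, taking $\bar A=A_{t}(x)$ in the
infimum. With H\"older's inequality this gives
$$
\lambda\|u\|^{p}+E\int_{0}^{\tau}\!\!\int_{\bR^{d}}|u|^{p-2}|Du|^{2}\,dx\,dt
\leq N\|u\|^{p-2}\big(S^{2}+\lambda^{1/2}\|u\|S\big).
$$
Hence $\lambda^{1/2}\|u\|\leq NS$. If $p=2$, the same inequality gives
$\|Du\|\leq NS$. If $p>2$ and $\lambda\geq(2d/\rho_{0})^{2}$, then Lemma
\ref{lem gradient} with $R=\lambda^{-1/2}$ gives
$\|Du\|\leq N(S+2\lambda^{1/2}\|u\|)\leq NS$. In both cases the left side of
\eqref{apriori} is at most $NS$. Finally,
$$
S\leq\sum_{i=1}^{d}\|f^{i}\|+\|g\|+\lambda^{-1/2}\|f^{0}\|
+NK\lambda^{-1/2}\big(\lambda^{1/2}\|u\|+\|Du\|\big),
$$
and for large $\lambda$ the last term is absorbed by the left side of
\eqref{apriori}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Take $\gamma$ and $\lambda_{0}$ from Lemmas \ref{lem gradient} and
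\ref{lem apriori}. In Steps 1--3 we assume that $\lambda\geq\lambda_{0}$.
Uniqueness then follows by applying Lemma \ref{lem apriori}, with
$\tau\wedge T$ in place of $\tau$, to the difference of two solutions.

{\em Step 1: $\tau$ is bounded, $u_{0}=0$, $L=\Delta$, and $\Lambda=0$.}
Suppose first that only one of the functions $f^{j},g^{k}$ is nonzero, and
that it is the product of a bounded predictable process $\alpha_{t}$ and a
function in $C^{\infty}_{0}(\bR^{d})$. The equation then has the form
$$
du_{t}=(\Delta-\lambda)u_{t}\,dt+\varphi\,dm_{t},
$$
where $\varphi\in C^{\infty}_{0}(\bR^{d})$ and $m_{t}$ is either
$\int_{0}^{t}\alpha_{s}\,ds$ or $\int_{0}^{t}\alpha_{s}\,dw^{k}_{s}$. Put
$$
u_{t}=m_{t}\varphi+\int_{0}^{t}m_{s}e^{-\lambda(t-s)}
T_{t-s}(\Delta-\lambda)\varphi\,ds.
$$
The time derivative of the integral is $(\Delta-\lambda)u_{t}$, so $u$ solves
the equation. It is adapted and continuous in $W^{1}_{p}$, and on bounded
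time intervals its norm is at most a constant times
$\sup_{s\leq t}|m_{s}|$. Thus $u\in\cW^{1}_{p,0}(\tau)$.

Finite sums of such data are dense among all $f^{j},g\in\bL_{p}(\tau)$. Along
an approximating sequence the solutions converge in $\bW^{1}_{p}(\tau)$ by
\eqref{apriori}, and in the norm
$(E\sup_{t\leq\tau}\|u_{t}\|^{p}_{L_{p}})^{1/p}$ by \eqref{sup}. The limit is
a solution of class $\cW^{1}_{p,0}(\tau)$.

{\em Step 2: $\tau$ is bounded and $u_{0}=0$.} For $\theta\in[0,1]$ consider
\eqref{eq} with the operators $\theta L+(1-\theta)\Delta$ and
$\theta\Lambda$. Since $\bA$ is convex, they satisfy our assumptions with the
same constants, so \eqref{apriori} holds uniformly in $\theta$. Suppose that
the equation is solvable for all data when $\theta=\theta_{0}$. To each
$y\in\bW^{1}_{p}(\tau)$ assign the solution in $\cW^{1}_{p,0}(\tau)$ of that
equation with the additional free terms
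$$
(\theta-\theta_{0})\big[(L_{t}-\Delta)y_{t}\,dt
+\Lambda^{k}_{t}y_{t}\,dw^{k}_{t}\big].
$$
By \eqref{apriori}, this map of $\bW^{1}_{p}(\tau)$ into itself has Lipschitz
constant at most $N_{2}|\theta-\theta_{0}|$, where
$N_{2}=N_{2}(d,p,\delta,K)$. If $N_{2}|\theta-\theta_{0}|\leq1/2$, it has a
fixed point, which solves the equation with parameter $\theta$. Starting from
Step 1, we reach $\theta=1$ in finitely many steps.

{\em Step 3: general $\tau$ and $u_{0}$.} If $u_{0}=0$, the solutions for
$\tau\wedge n$, $n=1,2,\dots$, extend one another by uniqueness. By monotone
convergence the resulting function satisfies \eqref{apriori} up to time
$\tau$. It is therefore a solution of class $\cW^{1}_{p,0}(\tau)$.

For general $u_{0}$ take $v$ from \eqref{v}. A function $u$ solves \eqref{eq}
with initial value $u_{0}$ exactly when $u-v$ solves it with zero initial
value and with $f^{j}$ $(j\geq1)$, $f^{0}$, and $g$ replaced by
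$$
f^{j}+a^{ij}D_{i}v-D_{j}v+a^{j}v,\qquad
f^{0}+b^{i}D_{i}v+(c+1-\lambda)v,\qquad g+\Lambda v.
$$
These belong to $\bL_{p}(\tau)$, so the solution exists. Estimate
\eqref{apriori} for $u-v$, together with $\lambda\geq1+K^{2}$, gives
\eqref{main est}. This proves (ii) and the second part of~(i).

{\em Step 4: arbitrary $\lambda\geq0$.} Multiplication by
$e^{-\lambda_{0}t}$ is a bijection of $\cW^{1}_{p}(\tau\wedge T)$ onto
itself. It transforms \eqref{eq} into the same equation with
$\lambda+\lambda_{0}$ in place of $\lambda$ and with the free terms
multiplied by $e^{-\lambda_{0}t}$. This gives the first part of (i). The
solutions for different $T$ extend one another, and (iii) follows from
Theorem \ref{thm ito} applied with $\tau\wedge n$, $n=1,2,\dots$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} A. Agresti, {\em On anomalous dissipation induced by transport
noise}, arXiv:2405.03525.

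\bibitem{AV} A. Agresti and M. Veraar, {\em Stochastic maximal
$L^{p}(L^{q})$-regularity for second order systems with periodic boundary
conditions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024);
arXiv:2106.01274.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson, and T. H. Wolff, {\em Some
weighted norm inequalities concerning the Schr\"odinger operators}, Comment.
Math. Helv. 60 (1985), 217--246.

\bibitem{Da} R. Danchin, {\em Local theory in critical spaces for
compressible viscous and heat-conductive gases}, Comm. Partial Differential
Equations 26 (2001), 1183--1233.

\bibitem{Ki} K.-H. Kim, {\em On $L_{p}$-theory of stochastic partial
differential equations of divergence form in $C^{1}$ domains}, Probab. Theory
Related Fields 130 (2004), 473--492.

\bibitem{Kr94} N. V. Krylov, {\em A generalization of the Littlewood--Paley
inequality and some other results related to stochastic partial differential
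equations}, Ulam Quart. 2 (1994), no.~4, 16--26.

\bibitem{Kr99} N. V. Krylov, {\em An analytic approach to SPDEs}, in:
Stochastic Partial Differential Equations: Six Perspectives, Math. Surveys
Monogr. 64, Amer. Math. Soc., 1999, 185--242.

\bibitem{Kr07a} N. V. Krylov, {\em Parabolic and elliptic equations with VMO
coefficients}, Comm. Partial Differential Equations 32 (2007), 453--475.

\bibitem{Kr07b} N. V. Krylov, {\em Parabolic equations with VMO coefficients
in Sobolev spaces with mixed norms}, J. Funct. Anal. 250 (2007), 521--558.

\bibitem{Kr09} N. V. Krylov, {\em On divergence form SPDEs with VMO
coefficients}, SIAM J. Math. Anal. 40 (2009), 2262--2285. Numbering as in
arXiv:0806.1925.

\bibitem{Kr10} N. V. Krylov, {\em It\^o's formula for the $L_{p}$-norm of
stochastic $W^{1}_{p}$-valued processes}, Probab. Theory Related Fields 147
(2010), 583--605. Numbering as in arXiv:0806.1557.

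\bibitem{PV} P. Portal and M. Veraar, {\em Stochastic maximal regularity for
rough time-dependent problems}, Stoch. Partial Differ. Equ. Anal. Comput. 7
(2019), 541--597.

\bibitem{St70} E. M. Stein, {\em Singular Integrals and Differentiability
Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{St93} E. M. Stein, {\em Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
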